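\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Rr{{\mathbb R}}
\newcommand\Cc{{\mathbb C}}
\newcommand\Zz{{\mathbb Z}}
\newcommand\Tt{{\mathbb T}}
\newcommand\g{{\mathfrak g}}
\newcommand\nn{{\mathfrak n}}
\newcommand\sa{{\mathfrak s}}
\newcommand\zz{{\mathfrak z}}
\newcommand\cc{{\mathfrak c}}
\newcommand\eps{\varepsilon}
\newcommand\half{\tfrac12}
\DeclareMathOperator\corank{corank}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\im{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Singularities, Birkhoff coordinates and Maslov indices of
periodic Toda chains of all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
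Each affine Dynkin diagram with $l+1$ nodes defines a periodic Toda chain,
an integrable Hamiltonian system in $\Rr^{2l}$. For the classical chain,
of type $A$, Foxman and Robbins identified the singularities with
degeneracies of two Lax matrices and proved them nondegenerate and
elliptic. We prove this for every affine type, including the exceptional
and twisted ones, and in a global form. A real-analytic symplectomorphism
of the whole phase space onto $\Cc^l$ makes the integrals functions of the
actions $I_k=\half|\zeta_k|^2$ and carries the singular set to the union
of the coordinate hyperplanes.

The actions are given by explicit spectral integrals. The Hessian of the
Hamiltonian with respect to the actions is positive definite on the entire
closed orthant. The Maslov index of a closed curve of regular points is
twice its total winding number about the coordinate hyperplanes, and the
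real higher Maslov classes vanish.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $E$ be a Euclidean space of dimension $l$, spanned by vectors
$\alpha_0,\dots,\alpha_l$ for which
$2(\alpha_i,\alpha_j)/|\alpha_i|^2$ is a Cartan matrix of affine type
\cite{Kac}. The periodic Toda chain of this type has phase space
$\Rr^{2l}=E\times E$ and Hamiltonian
\begin{equation}\label{eq:H}
 H=\half|p|^2+\sum_{i=0}^l b_i^2,\qquad b_i=e^{(\alpha_i,q)}.
\end{equation}
Arbitrary positive coefficients in front of the $b_i^2$ give nothing new.
A translation of $q$ makes them equal, and rescaling $p$ then reduces $H$
to a multiple of (\ref{eq:H}), while multiplying the symplectic form by a
constant. Type $A_l^{(1)}$ is the classical chain of $l+1$ particles with
the centre of mass removed.

These systems were introduced by Bogoyavlensky \cite{Bog}. They were
solved by factorisation by Reyman and Semenov-Tian-Shansky \cite{RS} and
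Goodman and Wallach \cite{GW}. Their algebraic geometry is described in
\cite{AMV,BBT}.

The geometry of the real phase space is well understood for the classical
chain. Foxman and Robbins \cite{FR} showed that the corank of the
integrals equals the number of double eigenvalues of the periodic and
antiperiodic Lax matrices, and that all singularities are nondegenerate
and elliptic. Bolsinov and Izosimov \cite{BI} gave a bi-Hamiltonian proof;
see also \cite{Iz}. Henrici and Kappeler constructed global analytic
Birkhoff coordinates \cite{HK1,HK2}. They also proved that $H$ is a
strictly convex function of the actions in the open orthant and near the
origin \cite{HK3}. Henrici \cite{Hen} obtained Birkhoff coordinates for
the chain with fixed ends, of type $D_{l+1}^{(2)}$, by embedding it in a
classical chain. Ostrover, Ramos and Sepe \cite{ORS} applied the global
theory in symplectic topology, and suggested studying the other types.
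These global results rest on the hyperelliptic spectral curve of a Jacobi
matrix. We know of no counterparts for chains, such as those of types
$D_l^{(1)}$ and $E_l^{(1)}$, which are not reductions of the classical one.

Here we treat all types. Sections~\ref{sec:lax}--\ref{sec:actions} deal
uniformly with the untwisted chains. In Section~\ref{sec:lax} we collect
the properties of the Lax matrix $L(z)$. In Section~\ref{sec:sing} we show
that the corank of the integrals is the number of degeneracies of $L(1)$
and $L(-1)$ (Theorem~\ref{thm:corank}), and that every singularity is
nondegenerate and elliptic (Theorem~\ref{thm:elliptic}). In
Section~\ref{sec:global} we deduce the existence of global analytic
Birkhoff coordinates (Theorem~\ref{thm:birkhoff}). In
Section~\ref{sec:actions} we compute the actions and prove that the
Hessian of $H$ is positive definite at every point of the closed orthant
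(Theorem~\ref{thm:convex}). The inclusion of the whole boundary extends
the statement of \cite{HK3} even in type $A$.

In Section~\ref{sec:twisted} these results are carried over to the twisted
chains. Theorem~\ref{thm:all} there is the statement for all types. In
Section~\ref{sec:maslov} we compute the Maslov index and the real higher
Maslov classes, and extend the holonomy formula of \cite{FR} to every
simple Lie algebra.

\section{Lax matrices and Lax flows}\label{sec:lax}

Until Section~\ref{sec:twisted} we assume that $l\ge2$ and that the chain
is untwisted. Thus $E$ is a Cartan subalgebra of the split real form of a
complex simple Lie algebra $\g$, the simple roots are
$\alpha_1,\dots,\alpha_l$, and $-\alpha_0$ is the highest root. Its height
is $h-1$, where $h\ge3$ is the Coxeter number. Let $G$ be the simply
connected group of $\g$ and $W$ the Weyl group. We extend the inner product
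of $E$ to an invariant bilinear form on $\g$. We write $X=X_-+X_0+X_+$
according to $\g=\nn_-\oplus E_\Cc\oplus\nn_+$, and put $RX=X_+-X_-$.

Let $X\mapsto X^T$ be minus the Chevalley involution; for
$\mathfrak{sl}_n$ this is transposition. The words symmetric,
antisymmetric and Hermitian refer to it and to the split real form. A
Hermitian element is conjugate to a unique point of the closed dominant
chamber in $E$, which we call its \emph{spectrum}. Choose real root vectors
$e_i$ for the $\alpha_i$ such that $f_i=e_i^T$ satisfies $(e_i,f_i)=1$.
The Lax matrix is
\begin{equation}\label{eq:L}
 L(z)=p+\sum_{i=1}^l b_i(e_i+f_i)+b_0(ze_0+z^{-1}f_0).
\end{equation}
It is Hermitian for $|z|=1$. The real symmetric elements $L(1)$ and
$L(-1)$ generalise the periodic and antiperiodic Jacobi matrices.

Let $P=(P_1,\dots,P_l)$ be real homogeneous generators of the invariant
polynomials on $\g$, with $P_1(X)=\half(X,X)$. Their degrees satisfy
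$2=d_1<d_2\le\dots\le d_l=h$ and $d_{l-1}<h$, and $P(X^T)=P(X)$. We use
two classical facts.
\begin{itemize}
\item[(a)] For semisimple $X$, the gradients $\nabla P_j(X)$ span the
centre of the centraliser of $X$ (Steinberg \cite{St}). In particular they
are independent precisely when $X$ is regular.
\item[(b)] The element $e_0+\dots+e_l$ is regular and semisimple (Kostant
\cite{Kos}).
\end{itemize}
For $c\in\Rr^l$ put $P_c=\sum_jc_jP_j$ and $M_c(z)=\nabla P_c(L(z))$.

\begin{prop}\label{prop:M}
After a rescaling of $P_l$, there are real functions
$F_1=H,F_2,\dots,F_l$ on phase space such that
\begin{equation}\label{eq:F}
 P_j(L(z))=F_j+\delta_{jl}(z+z^{-1}).
\end{equation}
Moreover,
\begin{equation}\label{eq:M}
 M_c(z)=zA_c+B_c+z^{-1}A_c^T,
\end{equation}
where $A_c\in\nn_-$ is real and $B_c$ is real symmetric. If $c\neq0$ and
$M_c(z_0)=0$, then $A_c\ne0$, $z_0=\pm1$ and $M_c(-z_0)\ne0$.
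\end{prop}

\begin{proof}
Put $\Lambda=\sum_{i=0}^l b_ie_i=\Ad(e^q)\sum_{i=0}^l e_i$. The inner
automorphism which multiplies root vectors of height $m$ by $w^m$ takes
$L(w^h)$ to
\begin{equation}\label{eq:principal}
 p+w\Lambda+w^{-1}\Lambda^T.
\end{equation}
So $P_j(L(w^h))$ contains only powers $w^m$ with $|m|\le d_j$ and
$h\mid m$. The coefficients of $w^{\pm d_j}$ both equal $P_j(\sum e_i)$,
which therefore vanishes for $j<l$. It does not vanish for $j=l$, since
$\sum e_i$ is not nilpotent. We normalise $P_l$ so that
$P(\sum e_i)=(0,\dots,0,1)$, and (\ref{eq:F}) follows.

Likewise, the value of $\nabla P_c$ at (\ref{eq:principal}) contains only
powers $w^m$ with $|m|\le h-1$. Hence the coefficient of $z^k$ in $M_c(z)$
has a component of height $m$ only if $|kh+m|\le h-1$. Together with
$L(z)^T=L(z^{-1})$, this gives (\ref{eq:M}).

Let $c\ne0$, and let $d$ be the degree of $P_c$. The coefficient of
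$w^{d-1}$ in the same expansion is $\sum_{d_j=d}c_j\nabla P_j(\Lambda)$,
which is nonzero by (a) and (b). Thus $M_c$ is not identically zero, and
$M_c(z_0)=0$ forces $A_c\ne0$. The antisymmetric part of $M_c(z_0)$ is
$\half(z_0-z_0^{-1})(A_c-A_c^T)$, so $z_0=\pm1$. Finally,
$M_c(1)-M_c(-1)=2(A_c+A_c^T)\neq0$.
\end{proof}

By (a), it follows that $L(z)$ is regular whenever $|z|=1$ and
$z\ne\pm1$.

The next statement is the standard $r$-matrix formula (see, eg,
\cite{BBT}). We include a proof to fix the constants.

\begin{prop}\label{prop:r}
Let $\chi(z,w)=(z+w)/(z-w)$. For constant $X,Y\in\g$ and $z\ne w$,
\begin{multline}\label{eq:r}
 \{(X,L(z)),(Y,L(w))\}=-(L(z),[X,RY])-(L(w),[RX,Y])\\
 +\chi(z,w)\,(L(z)-L(w),[X,Y]).
\end{multline}
\end{prop}

\begin{proof}
We compare the contributions of each term of (\ref{eq:L}). For $u$ one of
the $e_i$ or $f_i$, put $x=(u,[X_0,Y])$ and $y=(u,[X,Y_0])$. We have
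$\{b_i,(Y,p)\}=(\alpha_i,Y_0)b_i$. So on the left, omitting the factor
$b_i$, the vectors $e_i$ and $f_i$ with $i\ge1$ contribute $x+y$ and
$-x-y$, while $e_0$ contributes $wx+zy$ and $f_0$ contributes $-x/w-y/z$.

On the right, $p$ and the $e_i,f_i$ with $i\ge1$ are paired with
\[
 -[X,RY]-[RX,Y]=-2[X_+,Y_+]+2[X_-,Y_-]-[X_0,RY]-[RX,Y_0].
\]
The first two brackets have no components of height $0$ or $\pm1$, so the
results are $0$, $x+y$ and $-x-y$. Since $-\alpha_0$ is the highest root,
the pairings of $e_0$ with $[X,RY]$, $[RX,Y]$ and $[X,Y]$ are $m+x$, $m+y$
and $m+x+y$, where $m=(e_0,[X_+,Y_+])$. Its contribution is therefore
\[
 -z(m+x)-w(m+y)+(z+w)(m+x+y)=wx+zy.
\]
For $f_0$ the pairings are $-m-x$, $-m-y$ and $m+x+y$, with
$m=(f_0,[X_-,Y_-])$, and they give $-x/w-y/z$.
\end{proof}

If $Y$ commutes with $L(w)$, the terms containing $L(w)$ drop out of the
right-hand side of (\ref{eq:r}). Put $F_c=\sum_jc_jF_j$, so that
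$dF_c=(M_c(w),dL(w))$ for every $w$. We obtain the following, where the
case $z=w$ is a limit of (\ref{eq:r}).

\begin{cor}\label{cor:lax}
For $z\ne w$,
\begin{equation}\label{eq:lax}
 \{L(z),F_c\}=[(\chi(z,w)-R)M_c(w),L(z)].
\end{equation}
At a point where $[X,L(z)]=[Y,L(w)]=0$,
\begin{equation}\label{eq:bracket}
 \{(X,L(z)),(Y,L(w))\}=
 \begin{cases}0,&z\ne w,\\ 2z\,(L'(z),[X,Y]),&z=w.\end{cases}
\end{equation}
In particular $\{(X,L(z)),F_j\}=0$ there, and the $F_j$ are in involution.
\end{cor}

\section{Singularities and degenerate spectra}\label{sec:sing}

Fix a point $x_*$ of phase space. For $\eps=\pm1$, let $\lambda^\eps$ be
the spectrum of $L(\eps)$, and let $\nu_\eps$ be the number of positive
roots orthogonal to $\lambda^\eps$. For $\mathfrak{sl}_n$ this is the
number of pairs of equal eigenvalues. The real centraliser of $L(\eps)$ is
an orthogonal sum
\[
 \zz=\cc\oplus\bigoplus_a\sa_a
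\]
of its centre $\cc$, which consists of symmetric elements, and split simple
ideals $\sa_a=\sa_a^T$. Let $N_a$ be the orthogonal projection onto
$\sa_a$ of the antisymmetric element $L'(\eps)=b_0(e_0-f_0)$. Put
\[
 V_\eps=\{c\in\Rr^l\,|\,M_c(\eps)=0\}.
\]

Consider an invariant function whose gradient vanishes at $L(\eps)$, and
regard its Hessian there as a self-adjoint map $Q$ of $\g$. By equivariance
of the gradient, $Q$ annihilates $[\g,L(\eps)]=\zz^\perp$ and commutes with
the adjoint action of $\zz$. By Schur's lemma, $Q$ preserves $\cc$ and acts
as a scalar on each $\sa_a$. For $P_c$ with $c\in V_\eps$ we denote this
scalar by $\kappa_a(c)$.

For Jacobi matrices, eigenvalues are at most double because eigenvectors
solve a second-order difference equation. The following takes the place of
that argument.

\begin{prop}\label{prop:sl2}
Each $\sa_a$ is isomorphic to $\mathfrak{sl}_2(\Rr)$, and each $N_a$ is
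nonzero. Thus the positive roots orthogonal to $\lambda^\eps$ are mutually
orthogonal simple roots, one for each $a$. The map
$c\mapsto(\kappa_a(c))_a$ is an isomorphism from $V_\eps$ to
$\Rr^{\nu_\eps}$.
\end{prop}

\begin{proof}
By (a), $\dim V_\eps=l-\dim\cc=\sum_a\rank\sa_a$. Let $c\in V_\eps$, and
differentiate (\ref{eq:M}) at $z=\eps$. Being antisymmetric, $L'(\eps)$ is
orthogonal to $\cc$, so
\[
 A_c-A_c^T=M_c'(\eps)=\sum_a\kappa_a(c)N_a.
\]
By Proposition~\ref{prop:M} the left-hand side vanishes only for $c=0$.
Hence $\sum_a\rank\sa_a$ is at most the number of $a$ with $N_a\ne0$. So
every rank is one, every $N_a$ is nonzero, and $c\mapsto(\kappa_a(c))_a$ is
bijective. Finally, the roots orthogonal to a dominant vector are generated
by the simple roots among them.
\end{proof}

The upper bound in the next proof adapts the commutant argument of
\cite{FR}.

\begin{thm}\label{thm:corank}
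The space $V=\{c\,|\,dF_c(x_*)=0\}$ equals $V_+\oplus V_-$. In particular,
\begin{equation}\label{eq:corank}
 \corank dF=\nu_++\nu_-.
\end{equation}
\end{thm}

\begin{proof}
Since $dF_c=(M_c(\eps),dL(\eps))$, both $V_+$ and $V_-$ lie in $V$. They
intersect trivially by Proposition~\ref{prop:M}. It remains to show that
$\dim V\le\nu_++\nu_-$.

Let $c\in V$. By (\ref{eq:lax}) with $z=-w=\eps$, the real antisymmetric
element $RM_c(-\eps)$ commutes with $L(\eps)$. By
Proposition~\ref{prop:sl2}, such elements form a space of dimension
$\nu_\eps$. So it suffices to show that $RM_c(1)=RM_c(-1)=0$ implies
$c=0$. If $RM_c(\eps)=0$, then $M_c(\eps)\in E$. It commutes with
$L(\eps)$ and all $b_i$ are nonzero, so it is orthogonal to every
$\alpha_i$ and hence zero. Thus $c\in V_+\cap V_-=0$.
\end{proof}

Suppose that $x_*$ has corank $k$, and let $T$ be the span of the
Hamiltonian vector fields of the $F_j$ at $x_*$. The Hessians of the $F_c$
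with $c\in V$ induce quadratic forms on the $2k$-dimensional symplectic
space $\ker dF/T$. The point is \emph{nondegenerate and elliptic} if, in
suitable canonical linear coordinates, these forms span the same space as
the energies of $k$ uncoupled harmonic oscillators.

For each $\sa_a$ choose an orthonormal basis $X_a,Y_a$ of its symmetric
part. Keeping these fixed, define functions on phase space by
\[
 \xi_a=(X_a,L(\eps)),\qquad \eta_a=(Y_a,L(\eps)).
\]
They vanish at $x_*$. From now on $a$ runs over the ideals belonging to
both signs $\eps$, so that it takes $k$ values.

\begin{thm}\label{thm:elliptic}
Every singular point is nondegenerate and elliptic. More precisely, at
$x_*$ we have $\{\xi_a,\eta_a\}\neq0$, and all other brackets among the
$\xi_a$, $\eta_a$ and $F_j$ vanish. For $c\in V_\eps$ the Hessian of $F_c$
on $\ker dF$ is
\begin{equation}\label{eq:hess}
 \sum_a\kappa_a(c)\,(d\xi_a^2+d\eta_a^2),
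\end{equation}
summed over the ideals belonging to $\eps$.
\end{thm}

\begin{proof}
By (\ref{eq:bracket}), $\{\xi_a,\eta_a\}=2\eps(N_a,[X_a,Y_a])$. Both
arguments are nonzero elements of the antisymmetric line in $\sa_a$, on
which the form is negative definite. So this bracket is nonzero. The other
brackets vanish by Corollary~\ref{cor:lax}, since distinct ideals of one
centraliser commute. It follows that the $d\xi_a,d\eta_a$ are coordinates
on $\ker dF/T$, canonical up to a rescaling of each pair.

The Hessian of $F_c$ is $(dL(\eps),Q\,dL(\eps))$, where $Q$ is the Hessian
of $P_c$. This is (\ref{eq:hess}) plus a quadratic form in the components
of $dL(\eps)$ along $\cc$. By (a), those components are combinations of
the $dF_j$, so they vanish on $\ker dF$. By Proposition~\ref{prop:sl2} the
$\kappa_a(c)$ can be prescribed arbitrarily.
\end{proof}

We record one more Hessian. Let $\alpha_k$ be the simple root
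corresponding to $\sa_a$. The function $(\alpha_k,\lambda)^2$ on $E$ is
invariant under the stabiliser of $\lambda^\eps(x_*)$ in $W$. Near that
point it is therefore an analytic function of $P(\lambda)$, and so it
defines an invariant analytic function near $L(\eps)$ with vanishing
gradient. Restriction to $E$ shows that its Hessian is $2|\alpha_k|^2$ on
$\sa_a$ and zero on $\sa_a^\perp$. Hence
\begin{equation}\label{eq:gap}
 (\alpha_k,\lambda^\eps)^2=|\alpha_k|^2(\xi_a^2+\eta_a^2)+O(|x-x_*|^3).
\end{equation}

\section{Global structure of the singular set}\label{sec:global}

The $\alpha_i$ satisfy a linear relation with positive coefficients. Hence
$H$ is proper and strictly convex in $(q,p)$, and $H\ge1$. Let $o=(q_o,0)$
be its only critical point. We give $\Cc^l$ its standard symplectic form,
for which the flows of $I_k=\half|\zeta_k|^2$ have period $2\pi$.

\begin{thm}\label{thm:birkhoff}
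There is a real-analytic symplectomorphism
$\Phi=(\zeta_1,\dots,\zeta_l)$ of $\Rr^{2l}$ onto $\Cc^l$, with
$\Phi(o)=0$, such that $F=\mathcal F(I_1,\dots,I_l)$. The map $\mathcal F$
is analytic and has invertible differential on the closed orthant
$\Rr^l_{\ge0}$.
\end{thm}

We use the local normal form of Eliasson \cite{El} and Ito \cite{Ito}; see
\cite[Theorem~2.1]{MZ}. It says that near a compact, nondegenerate
elliptic orbit, the fibration of an analytic integrable system is
analytically symplectomorphic to that of the standard $\Tt^l$-action on
$T^*\Tt^{l-k}\times\Cc^k$, or of its quotient by a finite subgroup of
$\Tt^l$ acting freely. Thus a neighbourhood of the orbit carries an
analytic Hamiltonian torus action. This action has the same orbits as the
joint flow of $F$ and is free at regular points, and the singular points
form a finite union of submanifolds of codimension two.

\begin{proof}
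\emph{The orbits are compact.} At a point of corank $k$, choose $l-k$ of
the $F_j$ with independent differentials, and choose $c\in V$ with all
$\kappa_a$ equal to one. On the common level set of these $F_j$, the
function $F_c$ is constant and critical along the orbit. By
(\ref{eq:hess}) its Hessian transverse to the orbit is positive definite.
So the fibre of $F$ coincides locally with the orbit. Every orbit is thus
open in its fibre, and hence also closed. The fibres are compact because
$H$ is proper.

\emph{There is a global torus action.} By the normal form, phase space is
covered by connected invariant open sets carrying torus actions. On each of
them, the generators with $2\pi$-periodic flows form a lattice of vector
fields of rank $l$. Evaluation at a regular point identifies this lattice
with the period lattice of the Liouville torus through that point, which
does not depend on the open set. The regular points of any ball are dense
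and connected, so two such lattices agree near every common point. They
therefore form a locally constant sheaf on $\Rr^{2l}$, which is constant
since $\Rr^{2l}$ is simply connected. A basis of sections generates an
effective analytic symplectic action of $\Tt^l$. It has the same orbits as
the joint flow of $F$, and it fixes $o$.

\emph{The action can be linearised.} Let $\omega$ be the symplectic form.
The vector field $Z_0=\half((q-q_o)\cdot\partial_q+p\cdot\partial_p)$
satisfies $\mathcal L_{Z_0}\omega=\omega$ and
\[
 Z_0H=\half|p|^2+\sum_i(\alpha_i,q-q_o)\,b_i^2 .
\]
By strict convexity and the bound $(\alpha_i,q)\le\half\log H$, there is a
constant $C$ such that
\begin{equation}\label{eq:growth}
 0<Z_0H\le CH(1+\log H)\quad\text{away from }o.
\end{equation}
Let $Z$ be the average of $Z_0$ over the torus. It is analytic and
invariant, satisfies $\mathcal L_Z\omega=\omega$, and vanishes at $o$ with
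linear part $\half\mathrm{Id}$. Since $H$ is invariant, $Z$ also satisfies
(\ref{eq:growth}). Consequently its flow $\phi_\tau$ is complete, and every
trajectory tends to $o$ as $\tau\to-\infty$.

The eigenvalues of $Z$ at $o$ are positive and nonresonant. By Poincar\'e's
linearisation theorem there is an analytic chart $\Phi$ centred at $o$,
tangent to the identity, in which $Z$ is half the Euler field. The formula
$\Phi=e^{\tau/2}\,\Phi\circ\phi_{-\tau}$, with $\tau$ large, extends it to
an analytic diffeomorphism of phase space onto $\Rr^{2l}$. In this chart,
$\mathcal L_Z\omega=\omega$ says that the coefficients of $\omega$ are
homogeneous of degree zero. They are therefore constant, and $\Phi$ is
symplectic. Similarly, any diffeomorphism preserving $Z$ commutes with
dilations and so is linear in this chart.

The torus now acts as an $l$-dimensional torus in $Sp(2l,\Rr)$. Any such
torus is conjugate to the diagonal subgroup of $U(l)$. After a linear
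symplectic change of coordinates, $F$ is thus an analytic function
$\mathcal F$ of the $I_k$. Suppose that $\sum_jc_j\,d\mathcal F_j=0$ at
$I(x)$. Then $dF_c(x)=0$, and the Hessian of $F_c$ vanishes on
$\ker dI=\ker dF$. By Theorem~\ref{thm:elliptic} and
Proposition~\ref{prop:sl2}, $c=0$.
\end{proof}

\begin{cor}\label{cor:strata}
The corank of $dF$ is the number of vanishing $\zeta_j$. The set
$\Sigma_k$ of points of corank $k$ has exactly $\binom lk$ connected
components, each symplectomorphic to $(\Cc\setminus0)^{l-k}$.
\end{cor}

We now match the coordinates with the simple roots. Let $S_\eps$ be the set
of $k\in\{1,\dots,l\}$ with $(\alpha_k,\lambda^\eps(o))=0$.

\begin{thm}\label{thm:labels}
The sets $S_+$ and $S_-$ partition $\{1,\dots,l\}$, and so are the two
colour classes of the Dynkin diagram of $\g$. Put $\sigma_k=\eps$ for
$k\in S_\eps$. The $\zeta_k$ can be numbered so that, throughout phase
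space,
\[
 (\alpha_k,\lambda^{\sigma_k})=0\iff\zeta_k=0,\qquad
 (\alpha_k,\lambda^{-\sigma_k})>0 .
\]
\end{thm}

\begin{proof}
We start with a description of the equilibrium familiar from affine Toda
field theory \cite{Fre}. At $o$ we have $p=0$ and
$[\Lambda,\Lambda^T]=\sum_ib_i^2\alpha_i=0$. So the Hermitian elements
(\ref{eq:principal}) with $w=e^{i\theta/h}$ commute. They are
simultaneously conjugate to elements of $E$ of the form
\begin{equation}\label{eq:K}
 K(\theta)=\cos(\theta/h)K_1+\sin(\theta/h)K_2 .
\end{equation}
For $0<\theta<\pi$ these are regular, so they lie in one chamber, which we
may take to be the dominant one. Since $K(\pi/2)$ is a positive multiple of
$K(0)+K(\pi)$, the sets $S_\pm$ are disjoint. Since $dF(o)=0$,
(\ref{eq:corank}) gives $|S_+|+|S_-|=l$. Each consists of orthogonal roots
by Proposition~\ref{prop:sl2}.

Let $D_{k,\eps}$ be the closed set where $(\alpha_k,\lambda^\eps)=0$. By
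(\ref{eq:corank}), the number of these sets containing a given point equals
the number of vanishing $\zeta_j$. They therefore partition the connected
set on which $\zeta_m$ alone vanishes. So the hyperplane $\{\zeta_m=0\}$
lies in one of them, which contains $o$ and hence is some
$D_{k,\sigma_k}$. By (\ref{eq:gap}) at $o$, the set $D_{k,\sigma_k}$
cannot contain two coordinate hyperplanes. We may thus arrange that
$\{\zeta_k=0\}\subset D_{k,\sigma_k}$ for every $k$. The same count now
shows that these inclusions are equalities and that the $D_{k,-\sigma_k}$
are empty.
\end{proof}

\section{Actions and frequencies}\label{sec:actions}

For $-2\le t\le2$ let $\lambda(t)$ be the spectrum of $L(z)$, where
$t=z+z^{-1}$. It solves
\begin{equation}\label{eq:curve}
 P(\lambda(t))=F+(0,\dots,0,t).
\end{equation}
The product of the squares of the positive roots is an invariant of degree
$lh$. By (b) it does not vanish where $P=(0,\dots,0,1)$. Hence
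\[
 \Delta(t)=\prod_{\beta>0}(\beta,\lambda(t))^2
\]
is a polynomial in $F$ and $t$, of degree $l$ in $t$ with constant leading
coefficient. It has no zeros in $(-2,2)$.

We first continue $\lambda$ analytically. The reality of the zeros of
$\Delta$, and their division according to the colouring of the diagram, are
closely related to Saito's work on discriminants of reflection groups
\cite{Sai}. We prove what we need directly. Let
$\Pi=\Cc\setminus(-\infty,-2]$.

\begin{prop}\label{prop:continuation}
There are numbers $v_1,\dots,v_l\ge2$ such that, for $\eps=\pm1$,
\begin{equation}\label{eq:rep}
 \lambda(\eps s)=\lambda_\eps^\perp(s)
 +\sum_{k\in S_\eps}\sqrt{v_k-s}\;r_k(s)\,\alpha_k .
\end{equation}
Here $\lambda^\perp_\eps$ and $r_k$ are holomorphic on $\Pi$, and
$\lambda_\eps^\perp$ is orthogonal to the $\alpha_k$ with $k\in S_\eps$.
For $s>-2$, $\lambda_\eps^\perp$ is real and $r_k$ is positive. These data
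depend analytically on $F$, and $v_k=2$ if and only if $I_k=0$.
\end{prop}

\begin{proof}
Let $Y_\eps(\lambda)$ consist of the numbers $y_k=(\alpha_k,\lambda)^2$,
$k\in S_\eps$, and the component of $\lambda$ orthogonal to these roots.
These generate the invariants of the commuting reflections indexed by
$S_\eps$. So $P=\pi_\eps\circ Y_\eps$ on $E_\Cc$, where $\pi_\eps$ is a
proper polynomial map. Up to a constant, the Jacobian of $\pi_\eps$ is the
product of the remaining positive roots.

Call a point of phase space \emph{good} if, for both signs,
$Y_\eps(\lambda(\eps s))$ extends holomorphically to $\Pi$ and each $y_k$
has a zero $v_k\in[2,\infty)$. At a good point the $l$ numbers
$\sigma_kv_k$ account for all zeros of $\Delta$, with multiplicity. Hence
$v_k$ is a simple zero of $y_k$ and its only zero in $\Pi$, and the
Jacobian of $\pi_\eps$ does not vanish along the extension. Writing
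$y_k=|\alpha_k|^4(v_k-s)r_k^2$ then gives (\ref{eq:rep}). We show that the
set of good points is nonempty, closed and open.

The point $o$ is good. For small $\theta$, the elements $K(\pm\theta)$ of
(\ref{eq:K}) have the same invariants, so they are conjugate under the
stabiliser of $K(0)$. Thus $Y_+(K(\theta))$ is an entire function of
$\theta^2$, and $\theta^2=\arccos^2(s/2)$ is holomorphic on $\Pi$. The
$y_k$ vanish at $s=2$. The same argument at $\theta=\pi$ applies to $Y_-$.

Along a convergent sequence of good points the extensions are locally
bounded, because $\pi_\eps$ is proper. The $v_k$ are bounded, because the
zeros of $\Delta$ are. By Montel's theorem the limit is good.

Now let $x$ be good. Let $B\subset\Pi$ be a smoothly bounded closed
topological disc, symmetric about the real axis, with $[0,\max v_k]$ in its
interior. By the implicit function theorem, for $F'$ near $F(x)$ the
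equation $\pi_\eps(Y)=F'+(0,\dots,0,\eps s)$ has a solution on $B$ near
the given one, analytic in $(F',s)$. Each $y_k$ keeps a single simple zero,
which is real by symmetry. If $F'=F(x')$ with $x'$ near $x$, this solution
agrees near $s=0$ with the one defined by the spectrum at $x'$. Its zeros
lie in $[2,\infty)$, since $\Delta$ has none in $(-2,2)$, and again they
account for all zeros of $\Delta$. So $\Delta(\eps s)\ne0$ on the rest of
$\Pi$, where the solution continues by path lifting. It is single-valued
there because it is so on $\partial B$. Thus $x'$ is good.

The last step also proves the analytic dependence on $F$. The final
assertion follows from Theorem~\ref{thm:labels}.
\end{proof}

Formula (\ref{eq:rep}) continues $\lambda$ to the closed upper half-plane,
and by conjugation to the lower one. For large $t$ put $w=t^{1/h}$. Then
$P_j(\lambda/w)=F_jw^{-d_j}+\delta_{jl}$, and $(0,\dots,0,1)$ is a regular
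value of $P$. Inverting $P$ locally gives a convergent expansion
\begin{equation}\label{eq:infinity}
 \lambda=w\,n_0+Hw^{-1}n_1+O(w^{-2}),\qquad (n_0,n_1)=1,
\end{equation}
in the upper half-plane. The vectors $n_0,n_1$ are constant, and their
product is fixed by $(\lambda,\lambda)=2H$. The expansion may be
differentiated with respect to $F$.

The next formula generalises the action integrals of Flaschka and
McLaughlin \cite{FM}. It identifies the $I_k$ with particular periods of
the differential $\lambda\,dz/z$ used in \cite{MW}. The proof is an
instance of the factorisation method \cite{RS}.

\begin{thm}\label{thm:actions}
The actions are
\begin{equation}\label{eq:action}
 I_k=\frac1\pi\int_2^{v_k}\frac{\sqrt{v_k-s}\;r_k(s)}{\sqrt{s^2-4}}\,ds .
\end{equation}
In particular $\mathcal F$ is injective, and every nonempty fibre of $F$
is a single torus.
\end{thm}

\begin{proof}
Call the right-hand side $J_k$. The substitution $s=2+(v_k-2)u$ gives
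\begin{equation}\label{eq:J}
 J_k=\frac{v_k-2}{\pi}\int_0^1\sqrt{\frac{1-u}{u}}\,
 \frac{r_k(s)}{\sqrt{s+2}}\,du .
\end{equation}
So $J_k$ is an analytic function of $F$, and it suffices to prove that
$J_k=I_k$ on a small sublevel set of $H$.

Let $\eps=\sigma_k$, and let $\gamma$ be the circle $|w-\eps|=\half$. Put
$s=\eps(w+w^{-1})$ in (\ref{eq:rep}). Near $o$, both zeros of each
$v_j-s$ are close to $w=\eps$. Hence $\lambda$ is a single-valued
holomorphic function of $w$ near $\gamma$. Its values are regular, and so
conjugate to $L(w)$. With $\alpha_k^\vee=2\alpha_k/|\alpha_k|^2$ and a
suitable orientation of $\gamma$, collapsing the contour gives
\[
 J_k=\frac1{8\pi}\oint_\gamma(\alpha_k^\vee,\lambda)\frac{dw}w .
\]
Let $Y(w)$ be the image of $\alpha_k^\vee$ under a conjugation taking
$\lambda$ to $L(w)$. It is independent of the choice, holomorphic near
$\gamma$, and commutes with $L(w)$. Also
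$d(\alpha_k^\vee,\lambda)=(Y(w),dL(w))$. By Proposition~\ref{prop:r}, the
flow of $J_k$ is
\[
 \dot L(z)=[A(z),L(z)],\qquad
 A(z)=\frac1{8\pi}\oint_\gamma(\chi(z,w)-R)Y(w)\frac{dw}w .
\]
The integral defines holomorphic functions $A_{\rm in}$ inside $\gamma$ and
$A_{\rm out}$ outside it, including at $0$ and $\infty$. Both continue
across $\gamma$, where $A_{\rm in}-A_{\rm out}=\pm\frac i2Y$.

For each of them solve $\dot g=Ag$ in $G$, with $g=1$ at time $\tau=0$.
Then $\Ad g_{\rm out}$ carries the initial values of $L$ and $Y$ to their
values at time $\tau$. Differentiating $g_{\rm out}^{-1}g_{\rm in}$, we
find that it equals $\exp(\pm\frac i2\tau\,Y|_{\tau=0})$ near $\gamma$. At
$\tau=4\pi$ this is the identity. So $g_{\rm in}$ and $g_{\rm out}$ then
form a holomorphic map from the Riemann sphere to $G$, which is a constant
$g$. Now $A_{\rm out}(0)\in E_\Cc\oplus\nn_+$ and
$A_{\rm out}(\infty)\in E_\Cc\oplus\nn_-$, so $g$ lies in the Cartan
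subgroup. It fixes $p$ and multiplies $e_i$ and $f_i$ by reciprocal
factors. Each of these factors equals $b_i(4\pi)/b_i(0)>0$, so they equal
one. The flow of $J_k$ therefore has period $4\pi$.

It follows that the derivatives $\partial J_k/\partial I_m$ lie in
$\half\Zz$, and so are constant. As $J_k$ vanishes where $I_k$ does, it is
a constant multiple of $I_k$. We find the constant at $o$. Write
$r=r_k(2)$, and let $\sa_a$ correspond to $\alpha_k$. By (\ref{eq:J}),
(\ref{eq:rep}) and (\ref{eq:gap}), to leading order
\[
 J_k=\frac r4(v_k-2)=\frac{\xi_a^2+\eta_a^2}{4|\alpha_k|^2r}.
\]
Applying the Hessian behind (\ref{eq:gap}) to the curve
$\theta\mapsto L(\eps e^{i\theta})$ at $o$, and comparing with
(\ref{eq:rep}), gives $(N_a,N_a)=-|\alpha_k|^2r^2$. Also
$([X_a,Y_a],[X_a,Y_a])=-|\alpha_k|^2$. Hence
$|\{\xi_a,\eta_a\}|=2|\alpha_k|^2r$. The quadratic part of $J_k$ is thus
nonnegative and generates a rotation of unit frequency, so $J_k=I_k$.

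Finally, (\ref{eq:action}) expresses $I$ in terms of $F$.
\end{proof}

The sign of the Hessian of $H$ will come from the following monotonicity
property.

\begin{prop}\label{prop:monotone}
Near every point of the closed orthant, $v_1,\dots,v_l$ are analytic
coordinates on the space of actions. They satisfy
$\partial v_k/\partial I_m\ge0$ for all $k,m$, and
$\partial v_k/\partial I_k>0$.
\end{prop}

\begin{proof}
Let $\delta F$ be a real first-order variation with $\delta v=0$. By
(\ref{eq:rep}), the function $(\delta\lambda,\delta\lambda)$ of $t$ is
holomorphic on both $\Pi$ and $-\Pi$, and hence entire. By
(\ref{eq:infinity}) it tends to zero at infinity, so it vanishes. As
$\delta\lambda$ is real on $(-2,2)$, we get $\delta\lambda=0$, and then
$\delta F=0$ by (\ref{eq:curve}). So the $v_k$ are local coordinates. We
write $\partial_k=\partial/\partial v_k$.

Next we show that $\partial_kI_m\le0$ for $m\ne k$. Fix $k$, and for every
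$m$ put
\[
 u_m(s)=\frac{(\alpha_m,\partial_k\lambda(\sigma_ms))}
 {|\alpha_m|^2\sqrt{v_m-s}}
 =\partial_kr_m(s)+\delta_{mk}\frac{r_k(s)}{2(v_k-s)} .
\]
This function is meromorphic on $\Pi$, real for $s>-2$, and
$O(|s|^{-1/2-1/h})$ at infinity. Its boundary values on the cut are given
by (\ref{eq:rep}) with $\eps=-\sigma_m$, and have at worst inverse square
root singularities. For $j\ne m$ put
$a_{mj}=-2(\alpha_m,\alpha_j)/|\alpha_m|^2\ge0$; this vanishes when
$\sigma_j=\sigma_m$. Put $U_j(s)=\sqrt{s-v_j}\,u_j(s)$ for $s>v_j$, and
$U_j(s)=0$ otherwise. Then for $s'>2$,
\[
 \im u_m(-s'+i0)=-\frac1{2\sqrt{v_m+s'}}\sum_{j\ne m}a_{mj}U_j(s').
\]
Cauchy's formula therefore gives
\begin{equation}\label{eq:integral}
 u_m(s)=\delta_{mk}\frac{r_k(v_k)}{2(v_k-s)}
 +\frac1{2\pi}\sum_{j\ne m}a_{mj}\int_{v_j}^\infty
 \frac{U_j(s')\,ds'}{\sqrt{v_m+s'}\,(s+s')} .
\end{equation}

Write the sum of the positive roots as $\sum_jx_j\alpha_j$. The $x_j$ are
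positive and the vector is strictly dominant, so there is a $\vartheta<1$
with $\sum_{j\ne m}a_{mj}x_j\le2\vartheta x_m$ for all $m$. Each $U_j$
tends to $0$ at infinity, and to $0$ or $-\infty$ as $s\downarrow v_j$.
Hence $U^*=\sup_{j,s}U_j(s)/x_j$ is finite and nonnegative. For $s>v_m$
the first term of (\ref{eq:integral}) is not positive, so
\[
 U_m(s)\le\frac{U^*}{2\pi}\sum_{j\ne m}a_{mj}x_j
 \int_0^\infty\sqrt{\frac s{s'}}\,\frac{ds'}{s+s'}\le\vartheta U^*x_m ,
\]
the integral being $\pi$. Thus $U^*=0$. For $m\ne k$, (\ref{eq:integral})
now gives $u_m\le0$ on $[2,\infty)$, and (\ref{eq:action}) gives
$\partial_kI_m\le0$.

The matrix $(\partial_kI_m)$ can therefore be written as
$c\,\mathrm{Id}-B$, where $c>0$ and $B$ has nonnegative entries. Let
$\varrho$ be the spectral radius of $B$. By the Perron--Frobenius theorem,
$c-\varrho$ is an eigenvalue of $(\partial_kI_m)$, and it is the least real
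part of any eigenvalue. So it is a continuous function on the orthant which
never vanishes. It is positive at $I=0$, where the matrix is diagonal and
positive by (\ref{eq:J}). Hence $\varrho<c$ everywhere. The inverse matrix
$\sum_{n\ge0}c^{-n-1}B^n$ then has nonnegative entries and a positive
diagonal.
\end{proof}

On functions of the actions, the vector field $Z$ of
Section~\ref{sec:global} acts as $\sum_mI_m\,\partial/\partial I_m$. The
following formula, of the kind known for period matrices as Rauch's
variational formula, diagonalises the Hessian of $H$.

\begin{thm}\label{thm:convex}
The Hessian of $H$ with respect to the actions is positive definite at
every point of $\Rr^l_{\ge0}$. In the open orthant it is
\begin{equation}\label{eq:convex}
 \sum_{j,m}\frac{\partial^2H}{\partial I_j\partial I_m}\,dI_j\,dI_m
 =\frac1h\sum_kC_k\,dv_k^2,\qquad
 C_k=\frac{|\alpha_k|^2\,r_k(v_k)^2\,Zv_k}{4(v_k^2-4)} .
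\end{equation}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:monotone},
$Zv_k\ge I_k\,\partial v_k/\partial I_k$. By (\ref{eq:J}), $I_k/(v_k-2)$
extends to a positive continuous function on the closed orthant. So $C_k$
is bounded below by such a function, and the first assertion follows from
(\ref{eq:convex}) by continuity.

To prove (\ref{eq:convex}), fix a point at which all $v_k>2$. On the upper
half-plane let $d\theta=dt/\sqrt{4-t^2}$, with the root positive on
$(-2,2)$. On each of the rays $t=\eps s$, $s>2$, we have
$d\theta=i\,ds/\sqrt{s^2-4}$. At infinity,
$d\theta=i(1+O(t^{-2}))\,dt/t$. Put
\[
 \Psi(t)=\int_0^t(\lambda-Z\lambda)\,d\theta .
\]
This is real on $[-2,2]$, and $\Psi=ihw\,n_0+O(1)$ at infinity by
(\ref{eq:infinity}).

On the ray $t=\sigma_ks$, the coefficient of $\alpha_k$ in
$\lambda-Z\lambda$ is $(v_k-s)^{-1/2}$ times a real-analytic function whose
value at $v_k$ is $-\half r_k(v_k)Zv_k$. Its integral against
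$ds/\sqrt{s^2-4}$ from $2$ to $v_k$ is $\pi(I_k-ZI_k)=0$. Therefore
\begin{equation}\label{eq:Psi}
 \Psi(\eps s)-\Psi(2\eps)=i\Big(\psi_\eps^\perp(s)
 +\sum_{k\in S_\eps}\sqrt{v_k-s}\;\psi_k(s)\,\alpha_k\Big).
\end{equation}
Here $\psi^\perp_\eps$ and $\psi_k$ are real and analytic for $s>2$, the
former is orthogonal to the $\alpha_k$ with $k\in S_\eps$, and
$\psi_k(v_k)=r_k(v_k)Zv_k/\sqrt{v_k^2-4}$.

Let $D$ be one of the operators $\partial_k$ or $\partial_j\partial_k$.
Integrals along the real axis will pass above the branch points. Since
$D\lambda=O(w^{-1})$ and $D\lambda\,d\theta$ is real on $(-2,2)$, Cauchy's
theorem shows that the vector
\[
 \Theta=\im\int_{2\eps}^{\eps\infty}D\lambda\,d\theta
\]
does not depend on $\eps$. Take $\eps=\sigma_m$. The form
$(\alpha_m,\lambda)\,d\theta$ is real for $s>v_m$, so differentiating
(\ref{eq:action}) along a fixed contour gives
\begin{equation}\label{eq:Theta}
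 (\alpha_m,\Theta)=\pi|\alpha_m|^2DI_m\qquad(1\le m\le l).
\end{equation}

Now integrate $(\Psi,D\lambda)\,d\theta$ around a large upper half-disc,
and take imaginary parts. The segment $[-2,2]$ contributes nothing. By
(\ref{eq:infinity}), the form is asymptotic to $-h\,DH\,dt/t$, so the
semicircle contributes $-\pi h\,DH$ in the limit. On the rays, the
constants $\Psi(\pm2)$ contribute $(\Psi(2)-\Psi(-2),\Theta)$.

What remains on the rays is $(\Psi-\Psi(2\eps),D\lambda)\,d\theta$. By
(\ref{eq:rep}) and (\ref{eq:Psi}) this form is real and meromorphic along
each ray, because the square roots occur in pairs. It has a pole only if
$D=\partial_k^2$. In that case $D\lambda$ contains the term
$-\frac14r_k(v_k-s)^{-3/2}\alpha_k$, which produces a simple pole at
$t=\sigma_kv_k$ with residue $-C_k$. Passing above it contributes
$\pi C_k$.

The contributions add up to zero. By (\ref{eq:Theta}), there are thus real
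numbers $c_m$, independent of $D$, such that
\[
 \partial_kH=\sum_mc_m\,\partial_kI_m,\qquad
 \partial_j\partial_kH-\sum_mc_m\,\partial_j\partial_kI_m
 =\delta_{jk}\frac{C_k}h .
\]
The first equation says that $c_m=\partial H/\partial I_m$. By the chain
rule, the second is then (\ref{eq:convex}).
\end{proof}

At $I=0$ we have $dv_k=4\,dI_k/r_k(2)$, and $Zv_k/(v_k-2)$ tends to one.
So the part of $H$ quadratic in the actions is
\[
 \frac1{2h}\sum_k|\alpha_k|^2I_k^2 .
\]
For $n$ particles with potential $\sum_je^{q_j-q_{j+1}}$ we have $h=n$ and
$|\alpha_k|^2=\half$. This gives $\frac1{4n}\sum_kI_k^2$, in agreement
with the normal form of \cite{HK0}.

\section{Twisted chains}\label{sec:twisted}

The remaining types are obtained by folding \cite{OT}. Take an untwisted
chain on a space $\tilde E$ of dimension $\tilde l\ge2$, and a group
$\Gamma$ of isometries of $\tilde E$ permuting its $\tilde l+1$ vectors.
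Let $E$ be the subspace fixed by $\Gamma$. The Hamiltonian restricts on
$E\times E$ to a Toda Hamiltonian with positive coefficients, whose vectors
are the projections of the original ones.

For $D_n^{(1)}$ the vectors are the linear forms $-x_1-x_2$,
$x_i-x_{i+1}$ and $x_{n-1}+x_n$. Let $\iota$ change the sign of $x_1$, and
let $\tau$ send each $x_i$ to $-x_{n+1-i}$. Every affine type not yet
treated appears in the following table.
\[
\begin{array}{l|l|l}
 \text{type}&\text{unfolded type}&\Gamma\\ \hline
 A_1^{(1)}&A_3^{(1)}&\text{half-turn of the diagram}\\
 A_{2l}^{(2)},\ l\ge1&D_{2l+2}^{(1)}&\langle\iota,\tau\rangle\\
 A_{2l-1}^{(2)},\ l\ge3&D_{2l}^{(1)}&\langle\tau\rangle\\
 D_{l+1}^{(2)},\ l\ge2&D_{l+2}^{(1)}&\langle\iota,\tau\iota\tau\rangle\\
 E_6^{(2)}&E_7^{(1)}&\text{reflection of the diagram}\\
 D_4^{(3)}&E_6^{(1)}&\text{rotations of the diagram}
\end{array}
\]
For these types we use the restrictions of the integrals $F$ and the Lax
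matrix of the unfolded chain. For the types already treated we take
$\Gamma$ trivial and $\tilde l=l$. A node $k\in\{1,\dots,\tilde l\}$ is
called \emph{degenerate} at a point if the corresponding simple root is
orthogonal to the spectrum of $L(1)$ or of $L(-1)$.

\begin{thm}\label{thm:all}
For the periodic Toda chain of any affine type, there is a real-analytic
symplectomorphism $(\zeta_1,\dots,\zeta_l)$ of $\Rr^{2l}$ onto $\Cc^l$ with
the following properties, where $I_m=\half|\zeta_m|^2$.
\begin{itemize}
\item[(i)] $F=\mathcal F(I)$, where $\mathcal F$ is an injective analytic
immersion of $\Rr^l_{\ge0}$. Hence the fibres of $F$ are tori, and all
singularities are nondegenerate and elliptic.
\item[(ii)] There are disjoint nonempty sets of nodes $O_1,\dots,O_l$ such
that each node of $O_m$ is degenerate exactly where $\zeta_m=0$. Any other
nodes are degenerate everywhere. Thus $l-\rank dF$ is the number of
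degenerate sets $O_m$.
\item[(iii)] $H$ is an analytic function of $I$ whose Hessian is positive
definite on all of $\Rr^l_{\ge0}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\tilde\zeta_k$ and $\tilde I_k$ be the coordinates and actions of the
unfolded chain. An element $\gamma\in\Gamma$ acts on its phase space
linearly and symplectically, and preserves $H$. So
$\tilde I_k\circ\gamma$ is conserved by the flow of $H$. By
Theorem~\ref{thm:convex} the nonresonant tori are dense, and hence
$\tilde I_k\circ\gamma$ is a function of $\tilde I$. It vanishes at $o$ and
its flow has period $2\pi$, so it is an integer linear combination of the
$\tilde I_j$. The resulting matrix is invertible over $\Zz$ and maps the
orthant onto itself. Therefore $\gamma$ permutes the actions.

It follows that $\gamma$ normalises the torus action. It preserves $Z_0$,
so it also preserves the average $Z$, and is thus linear in $\tilde\zeta$.
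A linear symplectic map permuting the $|\tilde\zeta_k|^2$ is a unitary
matrix with one nonzero entry in each row.

For an orbit $O$ of $\Gamma$ on the indices $k$, a fixed vector supported
on $O$ is determined by any one of its coordinates, and all these have the
same modulus. Such vectors form either a complex line or the zero space.
The whole fixed space is the image of $E\times E$, so exactly $l$ orbits
$O_1,\dots,O_l$ give lines. Choose a unitary coordinate $\zeta_m$ on each
line. These are global analytic canonical coordinates on $E\times E$. There
$\tilde I_k=I_m/|O_m|$ for $k\in O_m$, and the other $\tilde I_k$ vanish.
So $\tilde I$ is an injective linear function of $I$. The assertions now
follow by restriction from Theorems~\ref{thm:birkhoff}, \ref{thm:labels},
\ref{thm:actions} and \ref{thm:convex}.
\end{proof}

\section{Maslov indices and holonomies}\label{sec:maslov}

By Theorem~\ref{thm:all}, the regular set is $(\Cc\setminus0)^l$. A closed
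curve $C$ in it is determined up to homotopy by the winding numbers
$w_k(C)$ of the $\zeta_k$.

At a regular point, write the tangent plane of the Liouville torus as
$U\Rr^l$ with $U$ unitary, and put $S=UU^T$. The Maslov index $\mu(C)$ is
the winding number of $\det S$ along $C$. We fix its sign so that the
positively oriented unit circle in $\Cc$ has index $2$. The real higher
Maslov classes are represented, up to constants, by the forms
$\Tr(S^{-1}dS)^{4j+1}$ with $j\ge1$. The computation of higher Maslov
classes for the Toda chain was proposed in \cite{FR}.

\begin{thm}\label{thm:maslov}
For every affine type,
\[
 \mu(C)=2\sum_{k=1}^lw_k(C),
\]
and the real higher Maslov classes of the regular set vanish.
\end{thm}

\begin{proof}
The differential of the Birkhoff coordinates is a map from the contractible
space $\Rr^{2l}$ to the symplectic group, and so is homotopic to a
constant. The classes may therefore be computed in these coordinates. There
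$S$ is diagonal, with entries $-\zeta_k^2/|\zeta_k|^2$. This gives the
formula for $\mu$, and also $(S^{-1}dS)^2=0$.
\end{proof}

Now let the chain be untwisted with $l\ge2$. Let $\mathcal K\subset G$ be
the connected group generated by the real antisymmetric elements; for
$G=SL_n$ this is $SO(n)$. Along $C$, parametrised by $[0,1]$, choose a
continuous $g(\tau)\in\mathcal K$ with $L(\eps)=\Ad g(\tau)\,\lambda^\eps$.
The holonomy $\gamma_\eps(C)=g(0)^{-1}g(1)$ lies in the Cartan subgroup and
has square one. For $SL_n$, its diagonal entries are the signs acquired by
the eigenvectors. Let $\rho$ be the character of the Cartan subgroup given
by the sum of the fundamental weights.

\begin{thm}\label{thm:holonomy}
We have
\[
 \gamma_\eps(C)=\prod_{k\in S_\eps}\exp(\pi i\,w_k(C)\,\alpha_k^\vee),
 \qquad
 (-1)^{\mu(C)/2}=\rho\big(\gamma_+(C)\gamma_-(C)\big).
\]
\end{thm}

\begin{proof}
Both sides of the first formula are homomorphisms on the fundamental group.
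So we may take $C$ to bound a small disc transverse to $\{\zeta_k=0\}$ at a
point $x_*$ of corank one. If $\eps\ne\sigma_k$, then $L(\eps)$ is regular
on the disc and the holonomy is trivial.

Let $\eps=\sigma_k$. By the implicit function theorem, $L(\eps)$ can be
conjugated by $\mathcal K$, smoothly on the disc, into the centraliser
$\cc\oplus\sa_a$ at $x_*$. To first order its component in $\sa_a$ is
$\xi_aX_a+\eta_aY_a$. By (\ref{eq:gap}), $\xi_a$ and $\eta_a$ are
coordinates on the disc, so this component winds once around zero along
$C$. One turn in the symmetric part of $\mathfrak{sl}_2(\Rr)$ lifts to a
path from $1$ to $-1$ in $SO(2)$. The holonomy is therefore
$\exp(\pi i\alpha_k^\vee)$.

The second formula follows from Theorem~\ref{thm:maslov}, since
$\rho(\exp(\pi i\alpha_k^\vee))=-1$.
\end{proof}

For $SL_n$, the value of $\rho$ on a diagonal matrix of signs is the
product of its even-indexed entries. The second formula then becomes
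\cite[Theorem~5.1]{FR}.

\section{Discussion}

The singular Liouville fibration of a periodic Toda chain depends, up to
analytic symplectomorphism, only on the number of degrees of freedom: it is
that of $l$ uncoupled oscillators. The root system enters through the
function $H(I)$, which is always strictly convex. In particular, the
nondegeneracy hypotheses of the KAM and Nekhoroshev theorems hold near
every regular torus, at every energy and for every affine type. For the
chain with fixed ends, the applicability of Nekhoroshev's theorem on the
whole regular set was conjectured in \cite{Hen}.

Our construction gives the actions explicitly, but not the angles, and it
would be useful to express the latter through spectral data as in
\cite{HK1}. It also uses only that the singularities are nondegenerate and
elliptic, together with the growth condition (\ref{eq:growth}). It may
therefore apply to integrable chains with additional boundary potentials,
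which we have not treated. Finally, formula (\ref{eq:action}) provides a
starting point for extending the results of \cite{ORS} on Lagrangian
products to other root systems.

\end{document}
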